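\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rmk}[lem]{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\kbar{\bar\kappa}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Symplectic Homology and Stabilized Handles of Affine Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which smooth complex affine surfaces with torsion first
Chern class have vanishing symplectic homology. This class contains
every smooth surface in $\C^3$. Vanishing over any one field is
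equivalent to the existence of a Weinstein handle decomposition in
which each $2$-handle is attached along a stabilized Legendrian knot.
It is also equivalent to having log Kodaira dimension $-\infty$ and
containing no Lagrangian sphere and no rational ball $B_{p,q}$, and to
an explicit condition on an $\A^1$-fibration. We prove the first two
equivalences, with no hypothesis on the Chern class, for surfaces with
an action of the additive group. We use them to decide when the
product of such a surface with $\C^*$ is flexible.
\end{abstract}
\maketitle

\section{Introduction}

Whether symplectic homology vanishes is one of the first things one
wants to know about a Weinstein manifold. In dimension four the
question can be put in terms of Legendrian links. A Weinstein
$4$-manifold is built by attaching $2$-handles along a link in
$\#^k(S^1\times S^2)$, and Bourgeois, Ekholm, and Eliashberg
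\cite{BEE} compute its symplectic homology from the
Chekanov--Eliashberg algebra of the link, which Ekholm and Ng
\cite{EN} describe combinatorially. This gives two tests. Leverson
\cite{Lev} showed that a graded normal ruling of the link forces the
symplectic homology to be nonzero. If instead the attaching knots are
stabilized, the symplectic homology is zero.

There is a gap between these tests. A ruling is not necessary for
nonvanishing (Remark~\ref{rmk:rulings}). Sivek \cite{Siv} found a knot
which has acyclic algebra but is not stabilized. In higher dimensions,
where loose spheres replace stabilized knots, Murphy and Siegel
\cite{MuS} found Weinstein manifolds with vanishing symplectic
homology which are not flexible.

The Weinstein manifolds of greatest classical interest are the smooth
affine varieties. Following the study of Ramanujam's surface by Seidel
and Smith \cite{SS}, work of McLean \cite{McL} and Zhou \cite{Zhou}
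showed that symplectic homology can vanish only if the log Kodaira
dimension $\kbar$ is $-\infty$. Both behaviors occur when
$\kbar=-\infty$. Lekili and Maydanskiy \cite{LM} proved nonvanishing
for the rational homology balls $B_{p,q}$, which are the Milnor fibers
of the Wahl singularities $\frac1{p^2}(1,pq-1)$. Casals and Murphy
\cite{CM} drew Legendrian fronts for the hypersurfaces
$xy^b+\sum z_i^2=1$ with $b\geq2$ and proved them flexible in complex
dimension at least three. These were the first affine varieties shown
to be flexible by finding loose charts for their critical handles. We
show that for affine surfaces with torsion first Chern class, which
are those whose symplectic homology has a rational grading, these
mechanisms account for everything.

Call a Weinstein $4$-manifold \emph{stabilized} if, after a Weinstein
homotopy, its handles can be attached one at a time so that each
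$2$-handle is attached along a stabilized Legendrian knot. We write
$W(X)$ for the Weinstein domain of a smooth affine variety $X$.

\begin{thm}\label{thm:main}
Let $X$ be a smooth complex affine surface with torsion first Chern
class and let $\F$ be a field. The following are equivalent.
\begin{enumerate}
\item $SH_*(W(X);\F)=0$.
\item $W(X)$ is stabilized.
\item $\kbar(X)=-\infty$, and $W(X)$ contains no Lagrangian sphere and
no $B_{p,q}$.
\item $X$ has a simple $\A^1$-fibration over an affine curve.
\end{enumerate}
\end{thm}

\noindent
Condition (4) is purely algebraic. It says that in a completion of the
fibration, each line in a degenerate fiber is a $(-1)$-curve attached
to its own end of the boundary divisor; see
Definition~\ref{defn:simple}. The implication from (1) to (2) is the
converse which fails for general Weinstein manifolds of higher
dimension.

The hypothesis on the Chern class can be replaced by one on a
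fibration. In \S\ref{sec:fibrations} we give each $\A^1$-fibration a
degree, which measures the self-intersection of the section at
infinity. The degree is $\infty$ when the base is affine. A fibration
with affine base exists exactly when $X$ has a nontrivial algebraic
action of the additive group $\C$.

\begin{thm}\label{thm:degree}
Let $X$ be a smooth complex affine surface with an $\A^1$-fibration of
degree greater than $2$. Then conditions {\rm(1)}, {\rm(2)}, and
{\rm(3)} of Theorem~\ref{thm:main} are equivalent.
\end{thm}

For hypersurfaces the rational balls drop out.

\begin{cor}\label{cor:hypersurface}
A smooth surface $X\subset\C^3$, or more generally a smooth complete
intersection surface in $\C^N$, has vanishing symplectic homology if
and only if $\kbar(X)=-\infty$ and $W(X)$ contains no Lagrangian
sphere.
\end{cor}

Stabilized $4$-manifolds are not flexible in the sense of Cieliebak
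and Eliashberg \cite{CE}, but they become so one dimension up.

\begin{cor}\label{cor:flexible}
For $X$ as in Theorem~\ref{thm:main} or Theorem~\ref{thm:degree}, the
domain $W(X\times\C^*)$ is flexible if and only if
$SH_*(W(X);\F)=0$.
\end{cor}

We do not treat Weinstein $4$-manifolds which are not affine, and one
class of affine surfaces is left open: those with $\kbar=-\infty$ and
first Chern class of infinite order, all of whose $\A^1$-fibrations
have degree at most $2$.

\subsection{Outline of the article}
In \S\ref{sec:background} we collect what we need about Weinstein
domains and $\A^1$-fibrations. In \S\ref{sec:handle} we show that
adding a line at an end of the boundary divisor attaches a handle
along a stabilized knot. The zigzag comes from an orbit of a local
circle action with weights $(-2,1)$. In \S\ref{sec:milnor} we show
that the other ways of adding lines create Lagrangian spheres or
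rational balls. Theorem~\ref{thm:degree} is proved in
\S\ref{sec:degree}, and Theorem~\ref{thm:main} and the corollaries in
\S\ref{sec:torsion}. The Appendix explains why stabilized domains have
vanishing symplectic homology.

\section{Background Material}\label{sec:background}

\subsection{Weinstein domains}
We follow \cite{CE} and consider Weinstein domains up to deformation
equivalence. A Legendrian knot is {\bf stabilized} if it meets some
Darboux ball in a standard zigzag arc. We say that $W$ {\bf contains}
$W'$ if $W'$ has a Liouville embedding in the completion of $W$. This
relation is transitive and deformation invariant.

\begin{defn}
A Weinstein domain of dimension four is {\bf stabilized} if it is
deformation equivalent to one with distinct critical values in which
the attaching circle of each index $2$ critical point is stabilized in
the level set just below that point. It is {\bf obstructed} if it
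contains $D^*S^2$ or some $B_{p,q}$ with $p\geq2$.
\end{defn}

A homotopy of a sublevel set extends over the handles attached above
it. So a stabilized domain stays stabilized when we attach
$0$-handles, $1$-handles, or a $2$-handle along a stabilized knot.

\begin{prop}\label{prop:known}
Let $\F$ be a field.
\begin{enumerate}
\item[(a)] If $W$ is stabilized, then $W\times D^*S^1$ is flexible and
$SH_*(W;\F)=0$.
\item[(b)] If $W$ is obstructed, then $SH_*(W;\F)\neq0$.
\item[(c)] If $X$ is a smooth affine variety with $\kbar(X)\geq0$,
then $SH_*(W(X);\F)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is proved in the Appendix. Vanishing of symplectic homology
means that the unit is exact. This property passes to Liouville
subdomains \cite{Vit} and to finite covers. It fails for $D^*S^2$, and
$B_{p,q}$ is covered by the $A_{p-1}$ Milnor fiber, which contains
$D^*S^2$. This gives (b), as in \cite{LM}. Part (c) is
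\cite[Theorem 5.4]{Zhou} combined with
\cite[Theorem 2.5, Lemma 7.1]{McL}.
\end{proof}

In particular (2)$\Rightarrow$(1)$\Rightarrow$(3) for every smooth
affine surface.

We will twice need to split a round handle into two ordinary handles
(compare \cite{Avd}).

\begin{lem}\label{lem:round}
Let $\gamma$ be a Morse--Bott critical circle of index $j$ of a
Weinstein structure. Let $L$ be its attaching manifold in a level set
$Y$ just below it, and let $L_q\subset L$ be the part which flows to
$q\in\gamma$. Let $U\subset Y\setminus L_q$ be compact. Perturb the
structure near $\gamma$ so that $\gamma$ is replaced by a critical
point of index $j$ near $q$ and a critical point of index $j+1$. If
the perturbation is small, then $U$ flows up to the level between
these points, where it meets the attaching sphere of the second point
in a $C^\infty$-small perturbation of $L\cap U$.
\end{lem}

\begin{proof}
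The circle $\gamma$ is a normally hyperbolic circle of zeros of the
Liouville field. It persists as an invariant circle, and its stable
manifold moves by an amount which is small in any given $C^r$ norm
\cite{HPS}. This stable manifold is the union of the stable manifolds
of the two new points, and the first of these meets $Y$ near $L_q$.
\end{proof}

\subsection{The Weinstein domain of an affine surface}
A {\bf completion} of a smooth affine surface $X$ is a smooth
projective surface $V$ with a simple normal crossings divisor $D$ such
that $X=V\setminus D$. We abbreviate ``strictly plurisubharmonic'' to
``spsh.''

\begin{defn}
An spsh function $\varphi$ on $X$ is {\bf admissible} if, for some
completion, it has the form
\[\varphi=-\sum_i a_i\log|z_i|^2+(\text{smooth}),\qquad a_i>0,\]
near each point of $D$, where the $z_i$ are local equations of the
components of $D$ through the point.
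\end{defn}

An example is $\log(1+|f|^2)$ for a closed embedding $f:X\to\C^N$.
Since
\begin{equation}\label{eq:derivative}
\partial\varphi/\partial z_i=-a_i/z_i+O(1),
\end{equation}
an admissible function has no critical points near $D$. We let $W(X)$
be a sublevel set containing all the critical points. Admissibility
survives blowing up points of $D$ and taking convex combinations, so
$W(X)$ is well defined up to deformation (compare \cite{Sei}).

\begin{lem}\label{lem:family}
Let $(V_t,D_t)$ be a smooth projective family of simple normal
crossings pairs over an irreducible variety, and suppose that some
$X_t=V_t\setminus D_t$ is affine. Then the $X_t$ which contain no
complete curve are affine and form a Zariski open subset of the base.
Their Weinstein domains are deformation equivalent.
\end{lem}

\begin{proof}
By Goodman's theorem \cite[II.4.2]{Har}, the boundary of the affine
member is the support of an effective ample divisor. The corresponding
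divisor on $V_t$ is positive on each component of $D_t$. By Nakai's
criterion it is ample exactly when $X_t$ contains no complete curve.
Ampleness is Zariski open, so any two such $t$ are joined by a path of
them. Along the path, positively curved metrics give a continuous
family of admissible functions, and \eqref{eq:derivative} holds
uniformly.
\end{proof}

We also use the following standard facts \cite[III.4.2]{Har}. If a
connected curve $H\subset V$ supports a divisor of positive square,
then $H$ is the support of an effective divisor $A$ which is positive
on every component of $H$. A large multiple of such an $A$ has no base
points. The resulting morphism is an embedding near $H$ and contracts
exactly the curves disjoint from $H$. The proof applies equally to a
projective family over an affine curve. Finally, the complement of a
curve in a smooth affine surface is affine.

\subsection{$\A^1$-fibrations}\label{sec:fibrations}
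An {\bf $\A^1$-fibration} of $X$ is a surjective morphism
$\rho:X\to C$ to a smooth curve with general fiber $\A^1$. By the
theorem of Miyanishi and Sugie, $X$ has one if and only if
$\kbar(X)=-\infty$. Each fiber is then a disjoint union of affine
lines with multiplicities. See \cite{Miy} for these facts. A fiber is
{\bf degenerate} unless it is one reduced line.

There is a completion $(V,D)$ on which $\rho$ extends to a
$\PP^1$-fibration over the projective model $\bar C$ of $C$. The only
horizontal component of $D$ is a section $S$, and $V$ is obtained from
a $\PP^1$-bundle by a sequence of blow-ups with centers off $S$. We
call a center, and the curve it creates, {\bf free} if the center lies
on one component of its fiber, and {\bf satellite} if it lies on two.
Each fiber of $V$ is a tree, whose {\bf root} is the component meeting
$S$. A component lies {\bf beyond} $E$ if $E$ separates it from $S$.

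Following Flenner, Kaliman, and Zaidenberg \cite{FKZ}, we call the
closure of a line in a degenerate fiber a {\bf feather}. A feather
meets $D$ once and meets no other feather. So it is not the root, it
is free, and it contains no free center. The component of $D$ on which
its own center lay is its {\bf mother}.

We call the completion {\bf minimal} if its only reducible fibers are
those containing feathers, and if every exceptional curve which is not
a feather contains a later center. Minimal completions are obtained by
contracting superfluous curves.

\begin{defn}\label{defn:simple}
The fibration $\rho$ is {\bf simple} if it has a minimal completion in
which every feather is a $(-1)$-curve, and every mother is free and
has exactly one feather.

The {\bf degree} of $\rho$ is the supremum of $(S+\sum e_iD_i)^2$ over
$e_i\in\Q$, where the $D_i$ are the vertical components of $D$. It is
$\infty$ if $C$ is affine, as $D$ then contains a whole fiber.
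\end{defn}

\begin{ex}
Let $g$ be a polynomial with $r\geq2$ roots, all simple. For the
projection to $x$ on $\{x^ny=g(z)\}$, the fiber of $V$ over $0$ is the
root together with $r$ chains, each made by $n$ free blow-ups and
ending in a feather. This fibration is simple when $n\geq2$. When
$n=1$ the surface is the $A_{r-1}$ Milnor fiber.

For rationally acyclic examples, take $C=\A^1$ and one degenerate
fiber with a single feather, which is the $j$-th free blow-up after
the last satellite one. The fibration is simple when $j\geq2$. When
$j=1$ the domain is obstructed, by \S\ref{sec:milnor}.
\end{ex}

The next lemma is the device of jumping feathers from \cite{FKZ}.

\begin{lem}\label{lem:generic}
Without changing $W(X)$, the base $C$, or the number of feathers, we
may assume that every feather is a $(-1)$-curve.
\end{lem}

\begin{proof}
At each stage of the construction of a minimal completion, the center
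lies on the part of $D$ which has been built so far. It is a node or a
smooth point of that part. Let the centers of the second kind move in
the smooth locus, along their components. We obtain a family as in
Lemma~\ref{lem:family}, and in its general member no center lies on a
feather.
\end{proof}

\section{Feather to Stabilized Handle}\label{sec:handle}

In this section we compare an affine surface with the complement of a
line in it. No fibration is needed. The case $k=1$ below is a Kaliman
modification, whose symplectic effect was studied by McLean \cite{McL0}
using Lefschetz fibrations.

\begin{prop}\label{prop:handle}
Let $(V,D)$ be a completion of a smooth affine surface $X$. Let
$\ell\not\subset D$ be a $(-1)$-curve with $\ell\cdot D=1$, let $E$ be
the component of $D$ which it meets, and put $X'=X\setminus\ell$.
Consider two cases.
\begin{itemize}
\item[$k=1$:] We put $P=E$.
\item[$k=2$:] $E$ is a rational $(-2)$-curve meeting the rest of $D$
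in one point, which lies on a component $P$.
\end{itemize}
Suppose that the union of the components of $D$ other than $E$ and $P$
has a connected component $H$ which supports a divisor of positive
square. Then $W(X')$ is a sublevel set of $W(X)$, up to deformation.
If $k=2$, then $W(X)$ is obtained from $W(X')$ by attaching a
$0$-handle, a $1$-handle, and a $2$-handle along a stabilized knot.
\end{prop}

\begin{proof}
Contract $\ell$, and then $E$ if $k=2$. This gives a completion
$(V',D')$ of $X'$ and a point $p\in P$ at which $D'$ is smooth. In
suitable coordinates $(w,v)$ centered at $p$, with $P=\{v=0\}$, the
part of $X$ over a neighborhood of $p$ has coordinates $(y,v)$ with
\[w=yv^k,\qquad \ell\cap X=\{v=0\}.\]
The surface $X$ depends only on $p$ and, if $k=2$, on the tangent line
of $\{w=0\}$ at $p$. These data range over an irreducible variety. By
Lemma~\ref{lem:family} we may choose them as we like, provided the
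resulting surface contains no complete curve. That will hold because
we construct an spsh function on it.

\medskip\noindent
(A function on $X'$) By \S\ref{sec:background}, there is a divisor
with support $H$ which has no base points and defines an embedding
near $H$. Let $s_0,\ldots,s_N$ be a basis of its sections, with $s_0$
the canonical one, and put $\varphi_0=\log\sum_j|s_j/s_0|^2$. This is
a smooth, proper, plurisubharmonic function on $V'\setminus H$. It has
logarithmic poles along $H$ and is spsh near $H$. Let $\psi\geq0$ be
admissible for $(V',D')$, scaled so that its coefficient along $P$ is
$k$. Then $\varphi_0+a\psi$ is admissible on $X'$ for $0<a\leq1$.

We claim that its critical values stay bounded as $a\to0$. Applied to
the components of $H$, \eqref{eq:derivative} shows that all critical
points lie in a compact set $\{\varphi_0\leq R\}$ independent of $a$.
On this set, \eqref{eq:derivative} shows that a critical point has
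distance at least a constant times $a$ from $D'$. So
$a\psi=O(a\log(1/a))$ at critical points. Therefore, for small $a$,
\[W(X')=\{\varphi_0+a\psi\leq R+1\}.\]

\medskip\noindent
(A function on $X$) The divisor $D'$ is connected, so $P$ meets $H$.
Choose $p\in P\setminus H$ so close to $H$ that $\varphi_0(p)>R+1$,
that $\varphi_0$ is spsh at $p$, and that $d(\varphi_0|_P)\neq0$ at
$p$. Choose $(w,v)$ with $\partial\varphi_0=dw$ at $p$. Then
$\varphi_0$ has the same $1$-jet at $p$ as
\begin{equation}\label{eq:model}
\varphi_0(p)-1+|1+w|^2+|v|^2.
\end{equation}
Let $U$ be a small ball about $p$. Two spsh functions with the same
$1$-jet at a point can be patched by a $C^1$-small change
\cite[Proposition 3.26]{CE}. So we may alter $\varphi_0$ inside $U$ to
equal \eqref{eq:model} on a smaller ball $U'$, while on all of $\bar U$
it is spsh, exceeds $R+1$, and has
$\partial\varphi_0/\partial w\neq0$. We take $|w|<1/10$ on $U'$. Let
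$\chi$ be a cutoff function supported in $U$ and equal to $1$ on $U'$.
On $X$ define
\[\varphi=\varphi_0+a\bigl((1-\chi)\psi+\chi\log(1+|y|^2)\bigr).\]
On $\bar U\setminus U'$ the expression in parentheses is the sum of
$-k\log|v|^2$ and a smooth function. Hence, for small $a$, the
function $\varphi$ is spsh there and $\partial\varphi/\partial w\neq0$.
Over $U'$ it equals, up to a constant,
\[f=|1+yv^k|^2+|v|^2+a\log(1+|y|^2),\]
which is spsh in $(y,v)$. Writing
$\log(1+|y|^2)=\log(|w|^2+|v|^{2k})-k\log|v|^2$, we see that $\varphi$
has a logarithmic pole with coefficient $ka$ along $P$, and with
coefficient $a$ along $E$. So $\varphi$ is admissible.

Over $U$ we have $\varphi>R+1$, and elsewhere $\varphi$ is the
original $\varphi_0+a\psi$. Thus $\{\varphi\leq R+1\}=W(X')$, which
proves the first statement. All the other critical points of $\varphi$
lie over $U'$.

\medskip\noindent
(The new critical points) From now on $k=2$. The function $f$ is
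invariant under the circle action
\[e^{i\theta}\cdot(y,v)=(e^{-2i\theta}y,\,e^{i\theta}v).\]
With $w=yv^2$, its critical points are the solutions of
\[(1+\bar w)v^2+\frac{a\bar y}{1+|y|^2}=0,\qquad
2(1+\bar w)yv+\bar v=0.\]
If $v=0$ then $y=0$, and this point is a nondegenerate local minimum
with $f=1$. If $v\neq0$, the second equation gives
$2(1+\bar w)w=-|v|^2$. So $w=-\sigma$ with $0<\sigma<1/10$, and
\[|v|^2=s_*:=2\sigma(1-\sigma),\qquad |y|=r_*:=\frac1{2(1-\sigma)}.\]
The first equation becomes $\sigma(1-\sigma)(1+4(1-\sigma)^2)=a$. The
left side increases on $[0,1/10]$, so there is one solution, and
$\sigma=a/5+O(a^2)$. Thus the remaining critical points form one free
orbit $\gamma$. Its critical value is
$c=1-\sigma^2+a\log(1+r_*^2)$, which exceeds $1$ and tends to $1$ as
$a\to0$.

In the coordinates $r=|y|$, $s=|v|^2$, $\vartheta=\arg w$ transverse
to $\gamma$,
\[f=1+2rs\cos\vartheta+r^2s^2+s+a\log(1+r^2).\]
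On $\gamma$ we have $f_{\vartheta\vartheta}=2\sigma>0$ and
$f_{r\vartheta}=f_{s\vartheta}=0$. Also $f_{rr}=O(a)$,
$f_{rs}=-2+O(a)$, and $f_{ss}=\frac12+O(a)$. So $\gamma$ is
Morse--Bott of index $1$.

\medskip\noindent
(The attaching knot) The sublevel set of $\varphi$ just below $\gamma$
has two components. One is $W(X')$ with a collar attached, and the
other is a ball $B$ about the new minimum. We check that $B$ lies over
$U'$. Fix $s_0>0$ such that $\{r\leq1,\ s\leq s_0\}$ lies over $U'$,
and consider the boundary of the region $\{r\leq r_*,\ s\leq s_0\}$.
Where $r=r_*$,
\[f\geq(1-r_*s)^2+s+a\log(1+r_*^2)\geq c,\]
because the middle expression is convex in $s$ and critical at $s_*$.
Where $s=s_0$ we have $f\geq(1-r_*s_0)^2+s_0$. This bound tends to
$1+s_0^2/4$ as $a\to0$, so it exceeds $c$ for small $a$. Hence $B$
lies in the region.

It follows that the circle acts on $B$ preserving its Weinstein
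structure. The boundary $\partial B$ is the standard contact sphere,
and the gradient flow identifies it equivariantly with the sphere of
the linear action with weights $(-2,1)$. The stable manifold of
$\gamma$ is an invariant annulus, which meets the level set in two
free Legendrian orbits. As $X$ is connected, exactly one of them, $K$,
lies on $\partial B$.

A free orbit of this action is unknotted, and two distinct free orbits
have linking number $-2$. The Reeb flow commutes with the action, so a
Reeb push-off of $K$ is another free orbit. Thus $K$ is a Legendrian
unknot with $tb(K)=-2$. By Eliashberg and Fraser \cite{EF} it is
stabilized.

Choose a Darboux ball in $\partial B$ meeting $K$ in a zigzag, and a
point $q\in\gamma$ whose stable arc misses this ball. Add to $\varphi$
a small function whose restriction to $\gamma$ has one minimum, at
$q$, and one maximum. By Lemma~\ref{lem:round}, $\gamma$ is replaced
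by a $1$-handle and a $2$-handle, and the attaching circle of the
$2$-handle still contains the zigzag.
\end{proof}

\section{Feather to Milnor Fiber}\label{sec:milnor}

We now treat the mothers to which the case $k=2$ does not apply. Let
$\rho:X\to C$ be an $\A^1$-fibration with a minimal completion.

\begin{prop}\label{prop:milnor}
Assume that $C$ is affine or that $c_1(X)$ is torsion. Let $E$ be a
mother whose feathers are $(-1)$-curves. Suppose that
\begin{enumerate}
\item[(a)] $E$ has at least two feathers, or
\item[(b)] the components beyond $E$, other than its feathers, form a
nonempty chain $T\subset D$, which $E$ meets at one end.
\end{enumerate}
Then $W(X)$ is obstructed.
\end{prop}

\begin{proof}
(A degeneration) In case (a), contract two feathers of $E$ to obtain a
surface $\bar V$. Choose a coordinate $u$ on $E\cong\PP^1$ so that
they contract to $u=\pm1$ and so that the point $o=\{u=0\}$ lies on no
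other component of $D$ or of the fiber. Put $n=1$ and $e=2$.

In case (b), the curves of $T$ have square at most $-2$ by minimality.
Contract $T$ and one feather of $E$ to obtain $\bar V$. The image $o$
of $T$ is a cyclic quotient singularity of some order $n\geq2$. Put
$e=n$.

In both cases $\bar V$ has a chart $\C^2_{u,v}/\mu_n$ at $o$, with
$\mu_n$ acting freely off the origin and $E=\{v=0\}$. We can arrange
that $u^e$ extends to a rational function $\tau$ on $E$, and that the
contracted feathers lie over $\{\tau=1\}$. Regard $\bar V$ as an
orbifold and blow up $\bar V\times\A^1_t$ along the curve
$\{\tau=t\}\subset E\times\A^1$. Discard the finitely many $t$ for
which this curve meets another component of $D$ or of the fiber. The
values $0$ and $1$ are not among them. We obtain a projective family
$\mathcal V$ whose boundary $\mathcal D$, the strict transform of $D$,
is a product. Put $\mathcal Y=\mathcal V\setminus\mathcal D$.

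Over $o$ the space $\mathcal Y$ has the chart $\C^3_{u,v,y}/\mu_n$,
with $t=u^e-vy$. So $Y_0$ has one singular point, $\{vy=u^e\}/\mu_n$.
For $t\neq0$, restoring $T$ gives a family as in
Lemma~\ref{lem:family}, with $Y_1=X$. After discarding finitely many
more nonzero values, $Y_t$ is affine and $W(Y_t)=W(X)$ for all
$t\neq0$.

An effective ample divisor whose support is the boundary of $V_1$
extends to a $\Q$-Cartier divisor $\mathcal A$ with support
$\mathcal D$, which is relatively ample on $\mathcal D$. A multiple of
$\mathcal A$ therefore defines a proper birational map
$\mathcal Y\to\mathcal X$ onto a normal affine family. This map
contracts exactly the complete curves in $Y_0$.

If $C$ is affine there are no such curves, since they would be
vertical and every vertical curve of $V_0$ meets the boundary. Suppose
instead that $c_1(X)$ is torsion. Then some
$L=K_{\mathcal V}+\sum b_i\mathcal D_i$ with $b_i\in\Q$ is numerically
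trivial on $V_1$. So $L^2=L\cdot\mathcal A=0$ on $V_0$, and $L$ is
numerically trivial on $V_0$ by the Hodge index theorem. Thus
$K_{\mathcal Y}$ has degree zero on the contracted curves. By the base
point free theorem \cite[Theorem 3.24]{KM}, $K_{\mathcal X}$ is
$\Q$-Cartier and $\mathcal Y\to\mathcal X$ is crepant. Hence
$\mathcal X$ is log terminal, so it is Cohen--Macaulay, and $X_0$ is
normal. The map $Y_0\to X_0$ is crepant as well, so $X_0$ has quotient
singularities. A smooth point has no crepant exceptional curve, so the
singular point of $Y_0$ maps to a singular point.

In either case we have a $\Q$-Gorenstein smoothing of a quotient
singularity $x_0\in X_0$. By Koll\'ar and Shepherd-Barron
\cite[\S3]{KSB}, $x_0$ is Du Val or of type
$\frac1{dp^2}(1,dpq-1)$. Near $x_0$ the family is a hypersurface in
$\C^3_\zeta\times\C_t$ modulo $\mu_p$, where $p=1$ in the Du Val case.
Its Milnor fiber is $B_{p,q}$ if $x_0$ is a Wahl singularity.
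Otherwise the singularity deforms to one with a node, and the Milnor
fiber contains a Lagrangian sphere.

\medskip\noindent
(The Milnor fiber as a sublevel set) Embed $\mathcal X$ as a closed
subfamily of $\C^N$ by a map $f$, and let
$\Phi=\log(1+|f|^2)+|t|^2$. Near $x_0$ let $h=|\zeta|^2+|t|^2$, and
let $\chi$ be a cutoff function equal to $1$ near $x_0$. For small
$\eta>0$, the function $\Phi+\eta\chi\log h$ is spsh on the smooth
locus away from $x_0$, and it tends to $-\infty$ at $x_0$. Near $x_0$
replace it by its regularized maximum with $h-M$, for a large constant
$M$. For small $r>0$, the sublevel set of the resulting function at
height $r-M$ is $\{h\leq r\}$, and the function equals $h-M$ there.
For $0<|t|\ll r$ its restriction to $Y_t$ is admissible and has the
Milnor fiber as a sublevel set.
\end{proof}

The next lemma lets us verify hypothesis (b). Fix a degenerate fiber.
Let $x$ be a local parameter on $C$ at this fiber, and let $z$ be a
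fiber coordinate on the original $\PP^1$-bundle with $S=\{z=\infty\}$.
For a component $G$ of multiplicity $m(G)$, put
\[\theta(G)=\frac{1+\ord_G(dx\wedge dz)}{m(G)}.\]
A free blow-up on $G$ creates a curve with the value
$\theta(G)+1/m(G)$. A satellite blow-up creates a curve whose value is
the mediant of the two neighboring values. So $\theta$ strictly
increases as we move away from $S$. For a feather $\ell$ with mother
$E$,
\begin{equation}\label{eq:theta}
\theta(E)=\ord_\ell(dx\wedge dz)/m(\ell).
\end{equation}

\begin{lem}\label{lem:chain}
Suppose all mothers in the fiber have the same value $\theta_0$. Then
all its feathers are $(-1)$-curves. A satellite mother satisfies
hypothesis {\rm(b)} of Proposition~\ref{prop:milnor}. Beyond any other
mother there lie only its feathers.
\end{lem}

\begin{proof}
Call a center \emph{deep} if every component through it has
$\theta\geq\theta_0$. The curve $G$ which it creates has
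$\theta>\theta_0$, and so do all later curves lying over that center.
None of them is a mother. If there were any such later curves, the
last would be a feather by minimality, and its mother would be one of
them or $G$. So $G$ contains no later center. By minimality it is a
feather, and it is a $(-1)$-curve.

The center of every feather is deep, which proves the first claim.
Every free center on a component with $\theta\geq\theta_0$ is deep. So
the free centers on a mother $E$ create only feathers, and the
components beyond $E$ contain no free centers. Satellite blow-ups do
not change the number of neighbors of an existing component. The
remaining claims follow.
\end{proof}

\section{Correspondence for fibrations of large degree}
\label{sec:degree}

\begin{prop}\label{prop:affinebase}
If $X$ has an $\A^1$-fibration $\rho$ over an affine curve, then
$W(X)$ is stabilized or obstructed. If $\rho$ is simple, then $W(X)$
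is stabilized.
\end{prop}

\begin{proof}
We use induction on the number of feathers. If there are none, then
$X$ is an affine bundle over an affine curve, hence a line bundle.
Extend this bundle, with a metric, over $\bar C$. Let $\psi$ be the
function on $C$ given by a positively curved metric on a divisor with
support $\bar C\setminus C$. Then $N\psi+\log(1+\|y\|^2)$ is
admissible for large $N$. For generic $\psi$ its critical points are
nondegenerate, lie on the zero section, and have index at most $1$. So
$W(X)$ is stabilized.

In general, by Lemma~\ref{lem:generic} we may assume that all feathers
are $(-1)$-curves. No change is needed if $\rho$ is simple. The
divisor $D$ contains $S$ and a whole fiber, and these support a
divisor of positive square. So the hypothesis on $H$ in
Proposition~\ref{prop:handle} holds whenever $P$ lies in a degenerate
fiber. Choose a degenerate fiber. Let $E$ be the component of $D$ in
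it which was created last, or the root if there is no other. By
minimality $E$ is a mother. There are three cases.

Suppose $E$ has at least two feathers, which is always so when $E$ is
the root. Then $W(X)$ is obstructed by
Proposition~\ref{prop:milnor}(a).

Suppose $E$ is satellite and has one feather. Delete the other
feathers of this fiber one at a time to obtain a surface $X''$. By
Proposition~\ref{prop:handle} with $k=1$, $W(X)$ contains $W(X'')$. In
a minimal completion of $X''$ the curve $E$ is still satellite, and it
is the only mother in its fiber. By Lemma~\ref{lem:chain} and
Proposition~\ref{prop:milnor}(b), $W(X'')$ is obstructed, and so is
$W(X)$.

Suppose $E$ is free and has one feather $\ell$. Then $E^2=-2$, and $E$
meets one other component of $D$, which lies in the same fiber.
Proposition~\ref{prop:handle} applies with $k=2$. By induction
$W(X\setminus\ell)$ is stabilized or obstructed, and $W(X)$ inherits
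either property. If $\rho$ is simple, only this case occurs, and the
fibration on $X\setminus\ell$ is again simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
By Proposition~\ref{prop:known} it suffices to show that $W(X)$ is
stabilized or obstructed. If the base is affine, this is
Proposition~\ref{prop:affinebase}. Otherwise let $d>2$ be the degree
and let $\ell$ be the closure of a nondegenerate fiber. Blow up
$\ell\cap S$ to create a curve $E$, and then $E\cap S$ to create a
curve $P$. Now $\ell^2=-1$ and $E^2=-2$. The strict transform $H$ of
the old boundary is connected, and $S^2$ has dropped by $2$. Since
$d-2>0$, the curve $H$ supports a divisor of positive square. Apply
Proposition~\ref{prop:handle} with $k=2$, and then
Proposition~\ref{prop:affinebase} to $X\setminus\ell$.
\end{proof}

\section{Correspondence for surfaces with torsion Chern class}
\label{sec:torsion}

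We have shown that (4)$\Rightarrow$(2)$\Rightarrow$(1)$\Rightarrow$(3)
in Theorem~\ref{thm:main}. It remains to prove (3)$\Rightarrow$(4).
The difficulty is that the theorem of Miyanishi and Sugie may give us
a fibration of small degree over a projective curve. We will show that
an unobstructed surface always has another fibration with affine base.

\subsection{Fibers as discs of Puiseux series}
We use the description of fibers due to Fieseler \cite{Fie}; see also
\cite{Dub}. Let $z$ be a coordinate on the generic fiber of $\rho$.
Let $x$ be a local parameter at $c\in C$, and let $\val$ be the order
in $x$ of a Puiseux series.

Let $\ell$ be a line of multiplicity $m$ over $c$. The normalized base
change $x=t^m$ is \'etale over $\ell$. Since $\ell$ is simply
connected, its preimage consists of $m$ disjoint reduced lines,
permuted cyclically by the Galois group. Along each of them the
surface has coordinates $t$ and
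\[y=(z-\phi)/x^\nu,\]
where $\phi$ is a Laurent polynomial in $t=x^{1/m}$ and
$\nu\in\frac1m\Z$. We call the $m$ conjugate sets
$\{\val(z-\phi)\geq\nu\}$ the {\bf discs} of $\ell$. An arc has at
most one limit, so all the discs over $c$ are disjoint. This
description does not use that the surface is affine. Put
$\mu=\nu-1/m$. Computing in the coordinates $(t,y)$ gives
\begin{align}
\ord_\ell(dx\wedge dz)/m&=1+\mu,\label{eq:form}\\
\ord_\ell\Bigl(a\prod_i(z-r_i)\Bigr)\Big/m
&=\val a+\sum_i\min\{\nu,\val(\phi-r_i)\}.\label{eq:gauss}
\end{align}

\begin{lem}\label{lem:positive}
Suppose $C$ is projective. Over each $c\in C$ choose two discs,
possibly equal, with data $(\phi,\nu)$ and $(\phi',\nu')$. Put
$\nu_c=\max\{\nu,\nu'\}$. Put $\gamma_c=\val(\phi-\phi')$ if the discs
are distinct, and $\gamma_c=\nu_c$ if they are equal. Then
\[\sum_c(\nu_c+\gamma_c)>0.\]
\end{lem}

\begin{proof}
Almost all terms are zero. Since $X$ is affine, there is a nonzero
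regular function $Q$ which vanishes on a fiber. It is a polynomial in
$z$, say of degree $N$ with leading coefficient $a\in\C(C)$. For any
Puiseux series $r$, the ultrametric inequality gives
\[\min\{\nu,\val(\phi-r)\}+\min\{\nu',\val(\phi'-r)\}
\leq\nu_c+\gamma_c.\]
Add \eqref{eq:gauss} for $Q$ over the two discs and over all $c$. The
left side is positive, and $\sum_c\ord_ca=0$. So
$N\sum_c(\nu_c+\gamma_c)>0$.
\end{proof}

\subsection{Proof of correspondence}
In the next three lemmas, $c_1(X)$ is torsion and $\rho:X\to C$ is any
$\A^1$-fibration.

\begin{lem}\label{lem:constant}
All discs over $c$ have the same value $\mu=\mu_c$, and all mothers
over $c$ have the same value of $\theta$. If $C$ is projective of
genus $g$, then $\sum_c(1+\mu_c)=2-2g$.
\end{lem}

\begin{proof}
Let $\omega$ be a rational $1$-form on $C$. The divisor
$\sum k_\ell\ell$ of $\omega\wedge dz$ on $X$ is vertical. The kernel
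of $H^2(V;\Q)\to H^2(X;\Q)$ is spanned by the components of $D$, so
some divisor $\sum k_\ell\ell+\sum e_iD_i$ is numerically trivial.
Intersecting with a general fiber shows that $S$ does not occur in it.
By Zariski's lemma it is a rational combination $\sum\kappa_cV_c$ of
whole fibers. Intersecting with $S$ gives $\sum\kappa_c=0$. By
\eqref{eq:form}, every line $\ell$ over $c$ satisfies
\[\kappa_c=k_\ell/m(\ell)=\ord_c\omega+1+\mu.\]
The claims follow from this and \eqref{eq:theta}. Here we use that a
change of $z$ multiplies $dx\wedge dz$ by a function on the base.
\end{proof}

\begin{lem}\label{lem:separated}
If $W(X)$ is not obstructed, then $\rho$ is simple, and any two
distinct discs over $c$ satisfy $\val(\phi-\phi')<\mu_c$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:chain} applies to every degenerate fiber. By
Proposition~\ref{prop:milnor}, no mother is satellite or has two
feathers. The root is not a mother, since a root with nothing beyond
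it but one feather gives a nondegenerate fiber. So $\rho$ is simple,
and each mother $E$ meets only its feather $\ell$ and one other
component.

Contract the feathers over $c$, and remove from each mother its point
on the other component. Replacing the feathers by these affine lines
gives a new smooth surface with an $\A^1$-fibration. Its fiber over
$c$ has the same multiplicities as before. As $\ell$ is the blow-up of
a point of $E$, the discs of $E$ are the sets
$\{\val(z-\phi)\geq\nu-1/m\}$. These discs are disjoint, which is the
stated inequality.
\end{proof}

\begin{lem}\label{lem:onefiber}
If $W(X)$ is not obstructed and $C$ is projective, then $C=\PP^1$ and
$\rho$ has at most one degenerate fiber.
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:positive}. A nondegenerate fiber has one disc,
and $\nu_c+\gamma_c=2(1+\mu_c)$. In a degenerate fiber, choose two
conjugate discs if there is a multiple line, and any two discs
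otherwise. They belong to lines of the same multiplicity $m$, and both
$\gamma_c$ and $\mu_c$ lie in $\frac1m\Z$. Lemma~\ref{lem:separated}
gives $\gamma_c\leq\mu_c-1/m$, so $\nu_c+\gamma_c\leq2\mu_c$. If there
are $n$ degenerate fibers, we obtain
\[0<\sum_c(1+\mu_c)-n=2-2g-n.\qedhere\]
\end{proof}

The last step is a descent on pole orders, in the spirit of the proof
that the automorphisms of $\C^2$ are generated by triangular ones.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (3). Then $X$ has an $\A^1$-fibration, and every one is simple
by Lemma~\ref{lem:separated}. Suppose for a contradiction that they
all have projective base. By Lemma~\ref{lem:onefiber}, deleting a
suitable fiber from one of them leaves an affine bundle over $\A^1$.
So
\[X=\C^2\sqcup\ell_1\sqcup\cdots\sqcup\ell_r\]
for some affine lines $\ell_j$.

Let $(v,u)$ be any polynomial coordinate system on $\C^2$. The lines
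$\{v=\text{const}\}$ are closed in $X$, because $X$ contains no
complete curve. So $v$ has no point of indeterminacy on $X$, and it
extends to an $\A^1$-fibration. By assumption its base is $\PP^1$.
Since $H^1(\C^2)=0$, the classes of the $\ell_j$ are independent in
$H^2(X;\Q)$. As $c_1(X)$ is torsion, $dv\wedge du$ therefore has no
zero or pole on $X$. Take $z=u$ as the fiber coordinate, and $x=1/v$
as the parameter at infinity. Then \eqref{eq:form} gives
\[\mu_\infty=1,\qquad \mu_c=-1\quad\text{for }c\neq\infty.\]
Choose the coordinates so that the sum of the pole orders of $v$ along
the $\ell_j$ is as small as possible.

\medskip\noindent
(The fiber at infinity is nondegenerate) This fiber is one reduced
line $\ell$, with $\nu=2$. After subtracting a polynomial in $v$ from
$u$, we have $u=bx+x^2y$ along $\ell$ for some $b\in\C$. If $b=0$, the
closure in $X$ of the line $\{u=0\}\subset\C^2$ is complete. So
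$b\neq0$.

Now consider the fibration given by $u$, with fiber coordinate $v$.
Its fiber over $0$ contains the line $\{u=0\}\subset\C^2$, whose disc
has $\phi=0$. It also contains $\ell$, whose disc has $\phi'=b/u$.
Then $\val(\phi-\phi')=-1=\mu_0$. This contradicts
Lemma~\ref{lem:separated}.

\medskip\noindent
(The fiber at infinity is degenerate) By Lemma~\ref{lem:onefiber}, all
the $\ell_j$ lie over $\infty$. So over each finite point there is one
disc, with $\nu=0$. Let $\beta$ be the least value of
$\val(\phi-\phi')$ over pairs of distinct discs at infinity. By
Lemma~\ref{lem:separated}, $\beta<1$. The terms of order less than
$\beta$ are common to all the $\phi$. They are Galois invariant, so
they form a polynomial in $v$, which we subtract from $u$. Now each
$\phi$ has the form $bx^\beta+(\text{higher terms})$, and the
coefficients $b$ are not all equal.

We claim that $\beta\geq-1$. If $\beta\in\Z$, apply
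Lemma~\ref{lem:positive} to two discs with different $b$. As
$\nu_\infty\leq2$, it gives $2+\beta>0$. If $\beta\notin\Z$, take a
disc with $b\neq0$, belonging to a line of multiplicity $m$, and a
conjugate disc with a different $b$. Then $\beta\in\frac1m\Z$, and the
lemma gives $1+1/m+\beta>0$. This proves the claim.

Along a line $\ell_j$ of multiplicity $m_j$, the function $v$ has a
pole of order $m_j$. By \eqref{eq:gauss},
$\ord_{\ell_j}u\geq\beta m_j$. If $\beta>-1$, the coordinate $u$ has a
smaller pole order than $v$ along every $\ell_j$. If $\beta=-1$, let
$b$ be one of the leading coefficients. Then the coordinate $u-bv$ has
pole order at most $m_j$ along every $\ell_j$, and strictly less along
at least one. Either conclusion contradicts the choice of $v$.
\end{proof}

\subsection{Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:hypersurface}]
A smooth affine complete intersection has $c_1=0$. It cannot contain
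$B_{p,q}$, because $c_1(B_{p,q})$ is a nonzero element of
$H^2(B_{p,q};\Z)=\Z/p$ \cite{ES}. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flexible}]
We have $W(X\times\C^*)=W(X)\times D^*S^1$. If the symplectic homology
of $W(X)$ vanishes, then $W(X)$ is stabilized, and the product is
flexible by Proposition~\ref{prop:known}(a). The converse is the last
step of the Appendix.
\end{proof}

\begin{rmk}\label{rmk:rulings}
By \cite{Lev}, if $X$ satisfies (4), then no nonempty attaching link
for $W(X)$ has a graded normal ruling. Of the two obstructions in (3),
the ruling of the standard unknot detects $D^*S^2$. For odd $p$,
rulings miss $B_{p,q}$ in every presentation. Indeed, a link with a
normal ruling passes an even number of times through each $1$-handle.
The sum of its $2$-handles is then a nonzero class in $H_2$ with
$\Z/2$ coefficients, whereas $H_2(B_{p,q};\Z/2)=0$.
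\end{rmk}

\section*{Appendix}

Here we prove Proposition~\ref{prop:known}(a). Over $\Q$, the
vanishing also follows from the surgery triangle of \cite{BEE}. The
argument below is standard and works over any field.

Let $(W,\lambda,\varphi)$ have stabilized attaching circles. Give
$W\times T^*S^1$ the form $\lambda+p\,dq$ and the function
$\varphi+p^2$. Each critical point of $\varphi$ of index $j$ gives a
critical circle. A small perturbation on the factor $T^*S^1$ turns the
circle into critical points of indices $j$ and $j+1$, with the first
over a point $q_0\in S^1$. Critical handles arise only when $j=2$.

In that case let $\Lambda\subset Y$ be the attaching circle in $W$.
The critical circle is attached along the Legendrian torus
$\Lambda\times S^1$. Near $Y\times S^1$, its level set is
contactomorphic to a neighborhood of $Y\times S^1$ in
$Y\times T^*S^1$. The zigzag of $\Lambda$ can be isotoped to have
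arbitrarily small action. So $\Lambda\times S^1$ has a loose chart in
the sense of Murphy \cite{Mur}, lying over a short arc of
$S^1\setminus\{q_0\}$. By Lemma~\ref{lem:round}, this gives a loose
chart for the attaching sphere of the index $3$ point. Hence
$W\times D^*S^1$ is flexible.

A flexible domain has vanishing symplectic homology \cite[\S3]{MuS}.
Since $SH_*(D^*S^1;\F)\neq0$, the K\"unneth formula \cite{Oan} gives
$SH_*(W;\F)=0$.

\begin{thebibliography}{99}

\bibitem{Avd} R. Avdek, \emph{Liouville hypersurfaces and connect sum
cobordisms}, J. Symplectic Geom. 19 (2021).

\bibitem{BEE} F. Bourgeois, T. Ekholm, and Y. Eliashberg, \emph{Effect
of Legendrian surgery}, Geom. Topol. 16 (2012).

\bibitem{CM} R. Casals and E. Murphy, \emph{Legendrian fronts for
affine varieties}, Duke Math. J. 168 (2019).

\bibitem{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to
Weinstein and Back}, AMS Colloquium Publications 59, 2012.

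\bibitem{Dub} A. Dubouloz, \emph{Danielewski--Fieseler surfaces},
Transform. Groups 10 (2005).

\bibitem{EN} T. Ekholm and L. Ng, \emph{Legendrian contact homology in
the boundary of a subcritical Weinstein $4$-manifold}, J. Differential
Geom. 101 (2015).

\bibitem{EF} Y. Eliashberg and M. Fraser, \emph{Topologically trivial
Legendrian knots}, J. Symplectic Geom. 7 (2009).

\bibitem{ES} J. D. Evans and I. Smith, \emph{Markov numbers and
Lagrangian cell complexes in the complex projective plane}, Geom.
Topol. 22 (2018).

\bibitem{Fie} K.-H. Fieseler, \emph{On complex affine surfaces with
$\C^+$-action}, Comment. Math. Helv. 69 (1994).

\bibitem{FKZ} H. Flenner, S. Kaliman, and M. Zaidenberg,
\emph{Deformation equivalence of affine ruled surfaces},
arXiv:1305.5366.

\bibitem{Har} R. Hartshorne, \emph{Ample Subvarieties of Algebraic
Varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem{HPS} M. Hirsch, C. Pugh, and M. Shub, \emph{Invariant
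Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational Geometry of
Algebraic Varieties}, Cambridge University Press, 1998.

\bibitem{KSB} J. Koll\'ar and N. I. Shepherd-Barron, \emph{Threefolds
and deformations of surface singularities}, Invent. Math. 91 (1988).

\bibitem{LM} Y. Lekili and M. Maydanskiy, \emph{The symplectic
topology of some rational homology balls}, Comment. Math. Helv. 89
(2014).

\bibitem{Lev} C. Leverson, \emph{Augmentations and rulings of
Legendrian links in $\#^k(S^1\times S^2)$}, Pacific J. Math. 288
(2017).

\bibitem{McL0} M. McLean, \emph{Lefschetz fibrations and symplectic
homology}, Geom. Topol. 13 (2009).

\bibitem{McL} M. McLean, \emph{Symplectic invariance of uniruled
affine varieties and log Kodaira dimension}, Duke Math. J. 163 (2014).

\bibitem{Miy} M. Miyanishi, \emph{Open Algebraic Surfaces}, CRM
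Monograph Series 12, AMS, 2001.

\bibitem{Mur} E. Murphy, \emph{Loose Legendrian embeddings in high
dimensional contact manifolds}, arXiv:1201.2245.

\bibitem{MuS} E. Murphy and K. Siegel, \emph{Subflexible symplectic
manifolds}, Geom. Topol. 22 (2018).

\bibitem{Oan} A. Oancea, \emph{The K\"unneth formula in Floer homology
for manifolds with restricted contact type boundary}, Math. Ann. 334
(2006).

\bibitem{Sei} P. Seidel, \emph{A biased view of symplectic
cohomology}, Current Developments in Mathematics 2006, International
Press, 2008.

\bibitem{SS} P. Seidel and I. Smith, \emph{The symplectic topology of
Ramanujam's surface}, Comment. Math. Helv. 80 (2005).

\bibitem{Siv} S. Sivek, \emph{The contact homology of Legendrian knots
with maximal Thurston--Bennequin invariant}, J. Symplectic Geom. 11
(2013).

\bibitem{Vit} C. Viterbo, \emph{Functors and computations in Floer
homology with applications, I}, Geom. Funct. Anal. 9 (1999).

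\bibitem{Zhou} Z. Zhou, \emph{Symplectic fillings of asymptotically
dynamically convex manifolds I}, J. Topol. 14 (2021).

\end{thebibliography}
\end{document}
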